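\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title[Limits of random Motzkin paths: a short proof]{A short proof of the
limit theorems for random Motzkin paths with KPZ related asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bryc, Kuznetsov and Weso{\l}owski showed that the two ends of a long random
Motzkin path with $q$-number weights converge to independent Markov chains, and
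that these chains have two scaling limits related to the KPZ equation on the
half-line. We give short proofs of all three theorems, for the full range of
parameters. The proofs are based on one $q$-difference equation. Together with an
elementary ratio estimate it gives the boundary limit. It also gives the moments
of the initial law, from which the scaling limits follow by monotonicity and
Donsker's theorem. No orthogonal polynomials or $q$-Gamma functions are needed,
and the scaling limits hold in the Skorokhod space.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

This paper is concerned with the behavior of a long random Motzkin path close to
its endpoints. By a Motzkin path of length $L$ we mean a sequence
$\boldsymbol\gamma=(\gamma_0,\dots,\gamma_L)$ of non-negative integers with
$|\gamma_k-\gamma_{k-1}|\le1$. Neither endpoint is prescribed. Given
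$\rho_0,\rho_1,q\in[0,1)$ and $\sigma\in(0,1]$, the path is sampled from the law
\begin{equation}\label{eq:law}
 \PP_L(\boldsymbol\gamma)=\frac1{\mathfrak C_L}\,\rho_0^{\gamma_0}\rho_1^{\gamma_L}
 (2\sigma)^{H(\boldsymbol\gamma)}\prod_{k=0}^L\frac{1-q^{\gamma_k+1}}{1-q},
\end{equation}
where $H(\boldsymbol\gamma)$ counts the indices $k$ with $\gamma_k=\gamma_{k-1}$,
the constant $\mathfrak C_L$ makes the total mass one, and $0^0=1$.

For $\sigma=1$ these weights come from the work of Barraquand and Le Doussal
\cite{BLD23} on the open ASEP. The boundary limit was found for $q=0$ by Bryc and
Wang \cite{BW-boundary}, and for all $q$ by Bryc, Kuznetsov and Weso{\l}owski
\cite{BKW}, who also determined two macroscopic limits of the resulting Markov
chain. For $\sigma=1$ the latter describe the non-Gaussian parts of stationary
measures on the half-line for the KPZ fixed point (conjecturally) and for the KPZ
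equation; see \cite{BLD22,BK}. Our aim is to prove the three main results of
\cite{BKW}, Theorems 1.1--1.3 there, by a much shorter argument.

We write $(a;q)_n=\prod_{k=0}^{n-1}(1-aq^k)$ for $n=0,1,\dots,\infty$. With
$a=-q(\sigma+\ii\sqrt{1-\sigma^2})$ and $b=\bar a$, put
\begin{equation}\label{eq:sn}
 s_n=\sum_{k=0}^n\frac{(a;q)_k}{(q;q)_k}\,\frac{(b;q)_{n-k}}{(q;q)_{n-k}}
 \quad(n\ge0),\qquad s_n=0\quad(n<0).
\end{equation}
Let $\boldsymbol\gamma^{(L)}=(\gamma_0,\dots,\gamma_L,0,0,\dots)$ and
$\widetilde{\boldsymbol\gamma}^{(L)}=(\gamma_L,\dots,\gamma_0,0,0,\dots)$ be the
random path \eqref{eq:law} read from its left and from its right end.

\begin{theorem}\label{thm:1}
Let $0\le\rho_0,\rho_1,q<1$ and $0<\sigma\le1$. As $L\to\infty$, the pair
$(\boldsymbol\gamma^{(L)},\widetilde{\boldsymbol\gamma}^{(L)})$ converges weakly
to a pair of independent Markov chains $\{X_k\}_{k\ge0}$, $\{Y_k\}_{k\ge0}$ on
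$\ZZ_{\ge0}$. Both chains have the transition matrix
\begin{equation}\label{eq:Q}
 Q(n,n\pm1)=\frac{1-q^{n+1}}{1+\sigma}\,\frac{s_{n\pm1}}{2s_n},\qquad
 Q(n,n)=\frac{1-q^{n+1}}{1+\sigma}\,\sigma,
\end{equation}
and they start from the laws
\begin{equation}\label{eq:ini}
 \PP(X_0=n)=\frac{\rho_0^ns_n}{C_0},\qquad \PP(Y_0=n)=\frac{\rho_1^ns_n}{C_1},
 \qquad C_j=\frac{(a\rho_j;q)_\infty(b\rho_j;q)_\infty}{(\rho_j;q)_\infty^2}.
\end{equation}
\end{theorem}

In the other two theorems the parameters depend on an integer $N\to\infty$, and
we write $X^{(N)}$ for the chain $X$. The arrow $\Rightarrow$ stands for weak
convergence of processes in the Skorokhod space $D[0,\infty)$. The limits are
continuous, so this includes the convergence of finite-dimensional distributions
proved in \cite{BKW}. In the first regime $q$ stays fixed.

\begin{theorem}\label{thm:2}
Let $0\le q<1$, $0<\sigma\le1$, $\cc>0$ be fixed and let
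$\rho_0=e^{-\cc/\sqrt N}$. Then
\[
 \Big\{\tfrac1{\sqrt N}X^{(N)}_{\floor{Nt}}\Big\}_{t\ge0}\Rightarrow\{\xi_t\}_{t\ge0},
\]
where $\xi$ is the three-dimensional Bessel process with initial density
$\cc^2xe^{-\cc x}\ind_{x>0}$ and transition density
$\frac yx\,\mathsf q_{t/(1+\sigma)}(x,y)$. Here
\[
 \mathsf q_t(x,y)=\frac1{\sqrt{2\pi t}}\Big(e^{-(y-x)^2/2t}-e^{-(y+x)^2/2t}\Big),
 \qquad x,y>0.
\]
\end{theorem}

In the second regime $q$ tends to $1$ as well. The limit is expressed through the
Macdonald function $K_\nu$.

\begin{theorem}\label{thm:3}
Let $0<\sigma\le1$, $\cc>0$ be fixed and let $q=e^{-2/\sqrt N}$,
$\rho_0=e^{-\cc/\sqrt N}$. Then
\[
 \Big\{\tfrac1{\sqrt N}X^{(N)}_{\floor{Nt}}-\log\sqrt{2N(1+\sigma)}\Big\}_{t\ge0}
 \Rightarrow\{\zeta_t\}_{t\ge0},
\]
where $\zeta$ is the Markov process on $\RR$ whose initial and transition
densities are
\[
 \frac{4}{2^{\cc}\Gamma(\cc/2)^2}\,e^{-\cc x}K_0(e^{-x})
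 \qquad\text{and}\qquad
 \frac{K_0(e^{-y})}{K_0(e^{-x})}\,\mathsf p_{t/(1+\sigma)}(x,y).
\]
Here $\mathsf p_t$ is the Yakubovich kernel
\begin{equation}\label{eq:Yak}
 \mathsf p_t(x,y)=\frac2\pi\int_0^\infty e^{-tu^2/2}K_{\ii u}(e^{-x})K_{\ii u}(e^{-y})
 \,\frac{du}{|\Gamma(\ii u)|^2}.
\end{equation}
\end{theorem}

The proofs in \cite{BKW} start from an integral representation against the
orthogonality measure of the Al-Salam--Chihara polynomials. The macroscopic limits
then require endpoint asymptotics of these polynomials and uniform bounds on the
$q$-Gamma function, obtained from modular transformations of theta functions.
We replace all of this by the $q$-difference equation \eqref{eq:key}. It reduces
Theorem \ref{thm:1} to the fact that the ratio of consecutive (normalized)
partition functions tends to $1$. It also gives the moments of $q^{X_0}$ as finite
products. These identify the limit of the initial law, and since $s_n$ is monotone,
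the asymptotics of $s_n$ can be read off from that limit. Our argument bypasses,
and does not reprove, the intermediate results of \cite{BKW} on general weights, on
the polynomials, and on local limits of transition probabilities.

Several tools are borrowed. The binomial argument in Lemma \ref{lem:ratio} is the
classical one for ratio limit theorems, which goes back to Kingman and Orey
\cite{KO}; see Kesten \cite{Kesten} for general ratio limits of chains with bounded
jumps. Lemma \ref{lem:h} is the monotone density argument of Tauberian theory
\cite[XIII.5]{Feller}. On a finite interval, Donsker's theorem has been applied to
reweighted random walks in closely related models in \cite{BLD23,Himwich,SY} and
\cite[Proposition 1.3]{BW-II}. For $q=0$, a functional limit theorem for the
increments of $X$ was derived from Pitman's transform in \cite{BWes}.

Section \ref{sec:boundary} contains the $q$-difference equation and the proof of
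Theorem \ref{thm:1}. Theorems \ref{thm:2} and \ref{thm:3} are proved together in
Section \ref{sec:macro}. Section \ref{sec:SF} lists the classical formulas for
special functions that we quote. No result of \cite{BKW} is used.

\section{The limit theorem at the boundary}\label{sec:boundary}

\subsection{Matrix representation and $q$-difference equation}
Let $\nu$ be the probability law on $\{-1,0,1\}$ with $\nu(\pm1)=1/(2+2\sigma)$
and $\nu(0)=\sigma/(1+\sigma)$. Put
\[
 w_n=1-q^{n+1},\qquad T(m,n)=w_m\,\nu(n-m),\qquad m,n\ge0 .
\]
The matrix $T$ is substochastic. Up to a factor that depends only on $L$, the
probability \eqref{eq:law} equals $\rho_0^{\gamma_0}\rho_1^{\gamma_L}$ times the
weight
\[
 \prod_{k=0}^Lw_{\gamma_k}\prod_{k=1}^L\nu(\gamma_k-\gamma_{k-1}).
\]
The total weight of the paths of length $L$ from $m$ to $n$ is
$G_L(m,n)=T^L(m,n)w_n$. Reversing the paths shows that $G_L(m,n)=G_L(n,m)$. Thus
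the partition function
\[
 Z_L(z,u)=\sum_{m,n\ge0}z^mu^n\,G_L(m,n),\qquad z,u\in[0,1),
\]
is symmetric in $z,u$.

Let $A(z)=1+2\sigma z+z^2$. For a sequence $f=(f_n)_{n\ge0}$ of at most polynomial
growth, write $\widehat f(z)=\sum_nf_nz^n$. Then for $|z|<1$,
\begin{equation}\label{eq:key}
 (2+2\sigma)\,z\;\widehat{Tf}(z)=A(z)\widehat f(z)-A(qz)\widehat f(qz).
\end{equation}
Indeed, both sides vanish at $z=0$, and for $n\ge0$ the coefficient of $z^{n+1}$
on either side is $(1-q^{n+1})(f_{n+1}+2\sigma f_n+f_{n-1})$, with $f_{-1}=0$.

\begin{lemma}\label{lem:s}
The generating function $S(z)=\sum_ns_nz^n$ satisfies $S(\rho_j)=C_j$ and
\begin{equation}\label{eq:S}
 (1-z)^2S(z)=A(qz)S(qz),\qquad|z|<1.
\end{equation}
The sequence $s=(s_n)_{n\ge0}$ is positive and increasing, $s_n=O(n)$, and $Ts=s$.
\end{lemma}

\begin{proof}
We have $(1-az)(1-bz)=A(qz)$, so \eqref{eq:sn} and the $q$-binomial theorem
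\eqref{eq:qbin} give
\[
 S(z)=\frac{(az;q)_\infty(bz;q)_\infty}{(z;q)_\infty^2}
 =\prod_{k\ge0}\frac{A(q^{k+1}z)}{(1-q^kz)^2}.
\]
This proves the first two claims. It also shows that the Taylor coefficients $d_k$
of $A(qz)S(qz)$ are non-negative, with $d_0=1$ and $\sum_kd_k=A(q)S(q)<\infty$.
By \eqref{eq:S}, $s_n=\sum_{k\le n}(n+1-k)d_k$, which is positive, increasing and
$O(n)$. Finally, since $A(z)-(1-z)^2=(2+2\sigma)z$, formulas \eqref{eq:key} and
\eqref{eq:S} give $\widehat{Ts}=S$.
\end{proof}

In particular, \eqref{eq:ini} defines probability laws, and the matrix
\eqref{eq:Q}, which is $Q(m,n)=T(m,n)s_n/s_m$, is stochastic. The product of its
entries along a path telescopes:
\begin{equation}\label{eq:path}
 \PP(X_0=m_0,\dots,X_k=m_k)=\frac{\rho_0^{m_0}s_{m_k}}{C_0}\prod_{j<k}T(m_j,m_{j+1}).
\end{equation}
The same formula holds for $Y$, with $\rho_1$ and $C_1$.

\subsection{Limit theorem}
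The proof needs only one estimate.

\begin{lemma}\label{lem:ratio}
For $z,u\in[0,1)$ we have $Z_{L-1}(z,u)/Z_L(z,u)\to1$ as $L\to\infty$.
\end{lemma}

\begin{proof}
Write $Z_L=Z_L(z,u)$ and $\theta=T(0,0)\in(0,1)$. We first bound $Z_L$ from below.
By the symmetry of $G_k$, $G_{2k}(0,0)=\sum_nT^k(0,n)^2w_n$. Since $T^ks=s$ and
$s_0=1$, the Cauchy--Schwarz inequality gives
\[
 1=\Big(\sum_{n\le k}T^k(0,n)s_n\Big)^2\le G_{2k}(0,0)\sum_{n\le k}\frac{s_n^2}{w_n}.
\]
The last sum is $O(k^3)$, and $G_{2k+1}(0,0)\ge\theta\,G_{2k}(0,0)$. Hence
$Z_L\ge G_L(0,0)\ge\mathrm{const}\cdot L^{-3}$ with a positive constant.

All diagonal entries of $T$ are at least $\theta$, so $T=\theta I+(1-\theta)R$
with $R$ substochastic. The numbers $y_k=\sum_{m,n}z^mR^k(m,n)w_nu^n$ lie in
$[0,1/(1-z)]$. Let $b_L(j)=\binom Lj\theta^j(1-\theta)^{L-j}$. The binomial theorem
and the identity $b_{L-1}(j-1)=\frac j{\theta L}b_L(j)$ give
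\[
 Z_L=\sum_{j=0}^Lb_L(j)\,y_{L-j},\qquad
 Z_{L-1}=\sum_{j=0}^L\frac j{\theta L}\,b_L(j)\,y_{L-j}.
\]
Fix $\eps>0$ and split the sums according to whether
$|j/(\theta L)-1|\le\eps$. By Hoeffding's inequality the other values of $j$
have total $b_L$-mass at most $2e^{-2\eps^2\theta^2L}$, so
\[
 |Z_{L-1}-Z_L|\le\eps Z_L+\frac{2e^{-2\eps^2\theta^2L}}{\theta(1-z)}.
\]
By the lower bound, the last term is $o(Z_L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Fix $z,u\in[0,1)$. Formula \eqref{eq:key} with $f_m=\sum_nG_L(m,n)u^n$ reads
\[
 (2+2\sigma)\,z\,Z_{L+1}(z,u)=A(z)Z_L(z,u)-A(qz)Z_L(qz,u).
\]
Divide by $Z_L(z,u)$. Lemma \ref{lem:ratio} and \eqref{eq:S} yield
\[
 \frac{Z_L(qz,u)}{Z_L(z,u)}\longrightarrow\frac{(1-z)^2}{A(qz)}=\frac{S(qz)}{S(z)}.
\]
By iteration, $Z_L(q^jz,u)/Z_L(z,u)\to S(q^jz)/S(z)$ for every $j\ge1$. We may now
let $j\to\infty$, because for all $L$
\[
 0\le Z_L(q^jz,u)-Z_L(0,u)\le q^jZ_L(z,u).
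\]
As $S(0)=1$, this gives $Z_L(0,u)/Z_L(z,u)\to1/S(z)$. Using this limit twice, and
the symmetry of $Z_L$, we obtain
\begin{equation}\label{eq:Zlim}
 \frac{Z_L(z,u)}{Z_L(0,0)}=\frac{Z_L(z,u)}{Z_L(0,u)}\cdot\frac{Z_L(u,0)}{Z_L(0,0)}
 \longrightarrow S(z)S(u),\qquad z,u\in[0,1).
\end{equation}
These power series have non-negative coefficients, so by the continuity theorem for
generating functions the coefficients converge:
\begin{equation}\label{eq:Glim}
 G_L(m,n)/Z_L(0,0)\longrightarrow s_ms_n .
\end{equation}

Now fix Motzkin paths $(m_0,\dots,m_k)$ and $(n_0,\dots,n_k)$. For $L\ge2k$,
summing over the middle part of $\boldsymbol\gamma$ gives
\begin{multline*}
 \PP_L(\gamma_j=m_j,\ \gamma_{L-j}=n_j\text{ for }0\le j\le k)\\
 =\Big(\rho_0^{m_0}\prod_{j<k}T(m_j,m_{j+1})\Big)
  \Big(\rho_1^{n_0}\prod_{j<k}T(n_j,n_{j+1})\Big)
  \frac{G_{L-2k}(m_k,n_k)}{Z_L(\rho_0,\rho_1)}.
\end{multline*}
By \eqref{eq:Zlim}, \eqref{eq:Glim} and Lemma \ref{lem:ratio}, the last fraction
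tends to $s_{m_k}s_{n_k}/(C_0C_1)$. So the limit is the product of the probability
\eqref{eq:path} and its counterpart for $Y$. This is convergence of all
finite-dimensional distributions, as required.
\end{proof}

\section{Macroscopic limits}\label{sec:macro}

We call the settings of Theorems \ref{thm:2} and \ref{thm:3} Case I and Case II,
and put
\begin{align*}
 \text{Case I:}&\quad\ell_N=0,& h(x)&=\cc^2\max(x,0),\\
 \text{Case II:}&\quad\ell_N=\log\sqrt{2N(1+\sigma)},&
 h(x)&=\frac{4}{2^{\cc}\Gamma(\cc/2)^2}K_0(e^{-x}).
\end{align*}
In both cases the rescaled altitude is $x_N(n)=n/\sqrt N-\ell_N$, and the
proposed initial density is $e^{-\cc x}h(x)$. We suppress the dependence of $X$,
$s_n$, $w_n$ and $S$ on $N$.

\subsection{The initial law and the asymptotics of $s_n$}

\begin{lemma}\label{lem:ini}
In both cases the law of $x_N(X_0)$ converges weakly to $e^{-\cc x}h(x)\,dx$.
\end{lemma}

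\begin{proof}
By \eqref{eq:ini}, $\EE z^{X_0}=S(\rho_0z)/S(\rho_0)$. In Case I, \eqref{eq:S}
shows that $(1-z)^2S(z)$ has a finite positive limit as $z\nearrow1$. So for
$\lambda\ge0$
\[
 \EE e^{-\lambda x_N(X_0)}=\frac{S(e^{-(\cc+\lambda)/\sqrt N})}{S(e^{-\cc/\sqrt N})}
 \longrightarrow\frac{\cc^2}{(\cc+\lambda)^2},
\]
which is the Laplace transform of $\cc^2xe^{-\cc x}\ind_{x>0}$.

In Case II let $U_N=e^{-x_N(X_0)}$, so that $U_N^2=2N(1+\sigma)q^{X_0}$. Applying
\eqref{eq:S} $j$ times and noting that $A(1)=2(1+\sigma)$, we get
\[
 \EE U_N^{2j}=\prod_{i=0}^{j-1}\frac{2N(1+\sigma)(1-\rho_0q^i)^2}{A(\rho_0q^{i+1})}
 \longrightarrow\prod_{i=0}^{j-1}(\cc+2i)^2 .
\]
By \eqref{eq:Mellin}, $e^{-\cc x}h(x)$ is a probability density. If $\zeta_0$ has
this density and $U=e^{-\zeta_0}$, the same formula gives
\[
 \EE U^{2j}=4^j\,\frac{\Gamma(\cc/2+j)^2}{\Gamma(\cc/2)^2}=\prod_{i=0}^{j-1}(\cc+2i)^2 .
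\]
Multiply $U_N$ and $U$ by an independent symmetric sign, so that all odd moments
vanish. The ratio test shows that $\sum_j\lambda^{2j}\EE U^{2j}/(2j)!<\infty$ for
$|\lambda|<1$. Hence the method of moments
\cite[Theorems 30.1, 30.2]{Bil-PM} applies to the signed variables, and taking
absolute values gives $U_N\to U$ in law. Since $U>0$, the logarithms converge in
law too.
\end{proof}

\begin{lemma}\label{lem:h}
Let $\kappa_N=\sqrt N\,e^{-\cc\ell_N}/S(\rho_0)$. In both cases, if $n_N\in\ZZ$ and
$x_N(n_N)\to x\in\RR$, then $\kappa_Ns_{n_N}\to h(x)$.
\end{lemma}

\begin{proof}
For all $n\in\ZZ$ we have $\PP(X_0=n)=N^{-1/2}e^{-\cc x_N(n)}\kappa_Ns_n$. So by
Lemma \ref{lem:ini}, for every bounded interval $J$,
\[
 \frac1{\sqrt N}\sum_{n:\,x_N(n)\in J}\kappa_Ns_n
 =\EE\big[e^{\cc x_N(X_0)};\,x_N(X_0)\in J\big]\longrightarrow\int_Jh .
\]
The sum has $(|J|+o(1))\sqrt N$ terms, and $s_n$ is non-decreasing on $\ZZ$. Taking
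$J=[x-2\eps,x-\eps]$ and $J=[x+\eps,x+2\eps]$, we get
\[
 \frac1\eps\int_{x-2\eps}^{x-\eps}h\le\liminf_{N\to\infty}\kappa_Ns_{n_N}
 \le\limsup_{N\to\infty}\kappa_Ns_{n_N}\le\frac1\eps\int_{x+\eps}^{x+2\eps}h .
\]
Let $\eps\searrow0$ and use the continuity of $h$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:2} and \ref{thm:3}}
It suffices to prove convergence in $D[0,\tau]$ for each positive integer $\tau$.
Let $W$ be a random walk on $\ZZ$ whose starting point has the law of $X_0$ and
whose steps, independent of $W_0$, have the law $\nu$. Put $w_n=0$ for $n<0$. By
\eqref{eq:path}, the law of $(X_0,\dots,X_{N\tau})$ has the density
\[
 \Phi_N=\frac{s_{W_{N\tau}}}{s_{W_0}}\prod_{j<N\tau}w_{W_j}
\]
with respect to the law of $(W_0,\dots,W_{N\tau})$. In particular $\EE\Phi_N=1$.

The variance of $\nu$ is $v=1/(1+\sigma)$. By Lemma \ref{lem:ini} and Donsker's
theorem, $B^N_t:=x_N(W_{\floor{Nt}})$ converges in law to a Brownian motion $B$
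with variance $v$ per unit time and with initial density $e^{-\cc x}h(x)$. By
Skorokhod's representation theorem \cite[Theorem 6.7]{Bil-CPM} we may assume that
$B^N\to B$ uniformly on $[0,\tau]$, almost surely. Define
\[
 \Lambda_t=\ind\Big\{\min_{[0,t]}B>0\Big\}\ \text{ in Case I},\qquad
 \Lambda_t=\exp\Big(-\frac v2\int_0^te^{-2B_r}\,dr\Big)\ \text{ in Case II}.
\]

We claim that $\prod_{j<N\tau}w_{W_j}\to\Lambda_\tau$ almost surely. In Case I the
minimum of $B$ on $[0,\tau]$ is almost surely non-zero. If it is negative, then one
of the factors vanishes for all large $N$. If it exceeds some $\eps>0$, then for
large $N$ the product lies between $1-N\tau q^{\eps\sqrt N}$ and $1$, so it tends
to $1$. In Case II we have $\ell_N\to\infty$, so for large $N$ all the $W_j$ are
non-negative and
\[
 w_{W_j}=1-q^{W_j+1}=1-\frac{qv}{2N}\exp\big(-2B^N_{j/N}\big).
\]
Thus the logarithm of the product is, up to $o(1)$, a Riemann sum for
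$\log\Lambda_\tau$. This proves the claim. Since $h(B_0)>0$, Lemma \ref{lem:h} now
gives
\[
 \Phi_N\longrightarrow\Phi:=\Lambda_\tau\,\frac{h(B_\tau)}{h(B_0)}
 \qquad\text{almost surely.}
\]

Next, conditionally on $B_0$, the process $\Lambda_th(B_t)$ is a martingale. In
Case I it is $\cc^2$ times $B$ stopped at zero. In Case II, \eqref{eq:ODE} shows
that $h''(x)=e^{-2x}h(x)$ and that $h'$ is bounded. By It\^o's formula,
$d(\Lambda_th(B_t))=\Lambda_th'(B_t)\,dB_t$, and the integrand is bounded.
Hence $\EE\Phi=1=\EE\Phi_N$, and Scheff\'e's lemma gives $\EE|\Phi_N-\Phi|\to0$.
Consequently, for every bounded continuous $F$ on $D[0,\tau]$,
\[
 \EE F\big(x_N(X_{\floor{N\cdot}})\big)=\EE\big[F(B^N)\Phi_N\big]
 \longrightarrow\EE\big[F(B)\Phi\big].
\]

It remains to recognize the limit. Let $\mathsf k_t$ be the transition density of
the killed Brownian motion, that is,
$\mathsf k_t(x,y)\,dy=\EE[\Lambda_t;\,B_t\in dy\mid B_0=x]$. By the Markov
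property, under the measure $\Phi\,d\PP$ the vector $(B_{t_0},\dots,B_{t_d})$, where
$0=t_0<\dots<t_d=\tau$, has the density
\[
 e^{-\cc x_0}h(x_0)\prod_{i=1}^d\frac{h(x_i)}{h(x_{i-1})}\,
 \mathsf k_{t_i-t_{i-1}}(x_{i-1},x_i)
\]
on $\{h>0\}^{d+1}$. In Case I, $\mathsf k_t=\mathsf q_{vt}$ by the reflection
principle. In Case II, $\mathsf k_t=\mathsf p_{vt}$ by \eqref{eq:FK} and the time
change $t\mapsto vt$. These are the finite-dimensional distributions of $\xi$ and
of $\zeta$, respectively. \qed

\section{Classical formulas for special functions}\label{sec:SF}

The $q$-binomial theorem \cite[(1.3.2)]{GR} states that for $0\le q<1$ and $|z|<1$,
\begin{equation}\label{eq:qbin}
 \sum_{k\ge0}\frac{(a;q)_k}{(q;q)_k}\,z^k=\frac{(az;q)_\infty}{(z;q)_\infty}.
\end{equation}

The remaining formulas involve only the limit process $\zeta$. The function $K_0$
is positive on $(0,\infty)$, where it satisfies
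\begin{equation}\label{eq:ODE}
 y^2K_0''(y)+yK_0'(y)=y^2K_0(y),\qquad\sup_{y>0}|yK_0'(y)|<\infty .
\end{equation}
See \cite[\S\S10.25, 10.29, 10.30]{DLMF}; the bound holds because
$-yK_0'(y)=yK_1(y)$ has finite limits at $0$ and at $\infty$. Its Mellin transform
is \cite[10.43.19]{DLMF}
\begin{equation}\label{eq:Mellin}
 \int_\RR e^{-\mu x}K_0(e^{-x})\,dx=\int_0^\infty y^{\mu-1}K_0(y)\,dy
 =2^{\mu-2}\,\Gamma(\mu/2)^2,\qquad\mu>0 .
\end{equation}

Finally, \eqref{eq:Yak} is the Kontorovich--Lebedev expansion of the heat kernel of
$\frac12\frac{d^2}{dx^2}-\frac12e^{-2x}$. In Feynman--Kac form this says that, for a
standard Brownian motion $\beta$ started at $x$,
\begin{equation}\label{eq:FK}
 \EE\Big[\exp\Big(-\frac12\int_0^te^{-2\beta_r}\,dr\Big);\ \beta_t\in dy\Big]
 =\mathsf p_t(x,y)\,dy .
\end{equation}
See \cite[Example 3.7]{SoYa} and \cite[Section 3]{BKWW}. The kernel $p_t$ of the
latter paper is related to \eqref{eq:Yak} by $\mathsf p_t(x,y)=p_{t/2}(-x,-y)$.

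\end{document}
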